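# Power networks with inertia jumps: a withdrawal-rate stability condition and a classification of local rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Virtual inertia is most useful immediately after a disturbance, yet the known local stability condition for power networks with time-varying inertia limits how fast it may be inserted and excludes jumps. We show that the insertion limit can be dropped. If each bus withdraws inertia more slowly than twice its passivity index, the nonlinear network is locally exponentially stable, however abruptly inertia is added. We then determine which local rules can allow jumps. For a class of linear power supplies that includes droop control with first order governors, a rule that admits a jump keeps all networks stable if and only if all buses obey the insertion limit or all buses obey the withdrawal limit. Mixing the two, or allowing jumps in both directions, destabilizes a network built solely from buses that comply with the rule. Neither small jump sizes nor long dwell times prevent this.

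## I. Introduction

**Motivation and literature review:** Converters can change the inertia they emulate almost instantly. Adaptive schemes use this freedom to raise inertia when a disturbance is detected [2], [3]. An operator therefore needs a rule, checked bus by bus, under which such schemes cannot destabilize the grid.

Kasis, Timotheou and Polycarpou [1] gave such a rule. They proved convergence when the inertia $M_j$ is Lipschitz and satisfies $\dot M_j\le 2\rho_j-\epsilon_j$, where $\rho_j$ is the passivity index of the local power supply. A bound of the same kind appears in variable admittance control [4]. They also proved an instability theorem, under a hypothesis on the trajectories of the network. They left open the case of jumps, asking for local bounds on their size and frequency [1, Remark 7].

Switching inertia has been treated for a given network through controller design [5], [6]. For a given family of stable linear modes, a long enough dwell time always ensures stability [7]. Topology-independent certificates are well developed for time-invariant devices [8], [9]. Converse passivity theorems [10] obtain necessity by letting the environment be an arbitrary passive system, which need not be a network of compliant buses.

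**Contribution:** We answer the question on jumps for rules that must hold on every network.

1. We give a condition that places no limit on insertion: it suffices that $\dot M_j\ge-2\rho_j+\epsilon$. Upward jumps, nonlinear supplies and state-dependent inertia are allowed (Theorem 1).
2. We show that a jump at some buses, together with a steep enough change in the opposite direction at others, destabilizes a network made only of those buses. The local data and the guaranteed growth rate do not depend on how long buses wait between manoeuvres (Theorem 2).
3. We deduce that the insertion limit and the withdrawal limit are the only two ways to admit jumps (Theorem 3). The thresholds are exact when the passivity index equals the high-frequency damping, and are bracketed by these two numbers otherwise.

Our Lyapunov function is built from time derivatives, following Krasovskii's method [11]. For one undamped oscillator it reduces to the classical Sonin function [12, §7.31]. The instability uses parametric resonance, studied for fixed networks in [13], and resembles a travelling-wave amplifier [14]. To our knowledge, the withdrawal condition for networks and the classification are new.

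**Paper structure:** Section II states the model and the problem. Section III contains the stability results and Section IV applies them. Section V contains the instability and classification theorems, and Section VI concludes. Proofs are in the Appendix.

**Notation:** Stars denote equilibrium values and tildes denote deviations from them. The symbols $c$ and $C$ denote positive constants that may change between occurrences. We write $\operatorname{Var}$ for total variation and $*$ for convolution.

## II. Problem formulation

### A. Network model

We use the model of [1]. The network is a finite connected graph with incidence matrix $H$ and a diagonal matrix $B$ of line susceptances $B_{kl}>0$. The angle differences $\eta$ and frequency deviations $\omega$ satisfy

$$\dot\eta=H^\top\omega,\qquad M(t)\dot\omega=-p^L+s-Hp,\qquad p=B\sin(\eta). \tag{1}$$

Here $p^L$ is a constant load, $s$ is the power supply and $M=\operatorname{diag}(M_j)$. The case $p=B\eta$ is referred to as *linear flows*.

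An *inertia trajectory* is a right-continuous function on $\mathbb R$ that has locally bounded variation, is bounded, and is bounded away from zero. Solutions of (1) are absolutely continuous. Frequency therefore stays continuous when inertia jumps, as it does for a converter that injects power proportional to $-\dot\omega_j$.

### B. Power supply dynamics

The supply at bus $j$ is

$$\dot x_j=f_j(x_j,-\omega_j),\qquad s_j=g_j(x_j,-\omega_j), \tag{2}$$

with $f_j,g_j$ locally Lipschitz. We write $\beta=(\eta,\omega,x)$. Perturbations of an equilibrium $\beta^*$ are assumed to come from bus angles, so that $\tilde\eta\in\operatorname{Im}H^\top$. This property is preserved by (1).

A *linear supply* is a minimal realization of

$$G_j(z)=\lambda_j+C_j(zI-A_j)^{-1}B_j$$

with $A_j$ Hurwitz and

$$\rho_j:=\inf_{\Omega\in\mathbb R}\operatorname{Re}G_j(\mathrm i\Omega)>0 .$$

The index $\rho_j$ is the strictness constant of [1], and $\rho_j\le\lambda_j$. The *linear model* is (1)–(2) with linear supplies, linear flows and $p^L=0$.

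### C. Problem statement

A *manoeuvre* is an inertia trajectory that equals a single constant for all $|t|\ge t_0$, for some $t_0$. For $T>2t_0$, its *$T$-repetition* is the $T$-periodic function that agrees with it on $[-T/2,T/2]$.

**Definition 1.** A *rule* is a set $\mathcal R$ of pairs $(G,M)$, each consisting of a linear supply and an inertia trajectory, with two properties.

(i) It is closed under time shifts of $M$.

(ii) For each $(G,M)\in\mathcal R$ and each bounded interval, some manoeuvre agrees with $M$ on that interval and has all its $T$-repetitions, for large $T$, admitted with $G$.

The rule is *safe* if the linear model has only bounded solutions for $t\ge0$ on every network whose buses belong to $\mathcal R$.

Property (ii) says that a bus may return to rest, wait, and do the same thing again. Bounds on range, rates, jump sizes and dwell times define rules in this sense, provided they permit a return to rest.

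**Problem 1.** Find the safe rules that admit jumps, and obtain stability guarantees for the nonlinear system (1)–(2) when inertia is inserted instantly.

## III. Stability analysis

### A. Conditions on supply dynamics and inertia

**Assumption 1.** $|\eta^*_{kl}|<\pi/2$ on every line.

**Assumption 2.** For each bus there exist $P_j\succ0$ and $\hat\rho_j,\mu_j>0$ such that, for all $(x,u)$ and $(x',u')$ near $(x_j^*,-\omega_j^*)$,

$$(x-x')^\top P_j\big(f_j(x,u)-f_j(x',u')\big)\le (u-u')\big(g_j(x,u)-g_j(x',u')\big)-\hat\rho_j(u-u')^2-\mu_j\|x-x'\|^2 .$$

Assumption 2 is an incremental form of the passivity condition in [1]. Section IV shows that it follows from that condition for smooth supplies with a Hurwitz Jacobian.

**Definition 2.** A trajectory $M_j$ obeys the *insertion limit* $r$ if

$$M_j(t_2)-M_j(t_1)\le r(t_2-t_1)\quad\text{for all }t_1<t_2 .$$

It obeys the *withdrawal limit* $r$ if

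$$M_j(t_2)-M_j(t_1)\ge-r(t_2-t_1)\quad\text{for all }t_1<t_2 .$$

An insertion limit permits arbitrary downward jumps. A withdrawal limit permits arbitrary upward jumps.

### B. Stability theorem

**Theorem 1.** *Let Assumptions 1 and 2 hold at an equilibrium $\beta^*$ of (1)–(2), and fix $\epsilon>0$ and $0<\underline M\le\bar M$. There exist a neighbourhood $\Xi$ of $\beta^*$ and constants $C,\alpha>0$ with the following property. If each $M_j$ takes values in $[\underline M,\bar M]$ and obeys the withdrawal limit $2\hat\rho_j-\epsilon$, then every solution starting in $\Xi$ satisfies*

$$\|\beta(t)-\beta^*\|\le Ce^{-\alpha t}\|\beta(0)-\beta^*\|,\qquad t\ge0 .$$

*If the flows are linear, $f_j,g_j$ are globally Lipschitz and Assumption 2 holds globally, then the estimate is global and Assumption 1 is not needed.*

The neighbourhood and the constants are common to all admissible trajectories. The theorem therefore covers every closed-loop solution generated by a feedback law that respects the range and the withdrawal limit.

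In the linear model the margin $\epsilon$ is not needed for boundedness.

**Lemma 1.** *All solutions of the linear model are bounded if every bus obeys the insertion limit $2\rho_j$, or if every bus obeys the withdrawal limit $2\rho_j$.*

The first case is the argument of [1].

**Remark 1.** Raising the inertia at a fixed state increases the kinetic energy $M_j\omega_j^2/2$. It decreases the quantity $M_j\dot\omega_j^2/2=F_j^2/(2M_j)$, where $F_j$ is the power imbalance. Theorem 1 uses the second quantity in place of the first.

## IV. Application examples

*Supply dynamics.* Suppose $f_j,g_j$ are $C^1$ and their linearization has a Hurwitz state matrix and index $\rho_j>0$. For each $\hat\rho_j<\rho_j$, the strict KYP lemma [15] gives $P_j\succ0$ satisfying the linearized inequality strictly. That inequality persists for nearby Jacobians, and integrating along a segment gives Assumption 2.

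Testing the dissipation inequality of [1] on small sinusoids shows that its strictness constant is at most $\rho_j$. For these supplies, Theorem 1 thus applies with the constant of [1].

Deadbands and saturations are also covered. If $s_j=\hat f_j(-\omega_j)-\lambda_j\omega_j$ with $\hat f_j$ Lipschitz and nondecreasing, then Assumption 2 holds with $\hat\rho_j=\lambda_j$.

*Delivering any requested inertia.* Let a controller request a right-continuous inertia $u_j(t)\in[\underline M,\bar M]$, and implement

$$M_j(t)=\sup_{0\le t'\le t}\big[u_j(t')-r_j(t-t')\big],\qquad 0<r_j<2\hat\rho_j .$$

The bus then supplies at least the requested inertia at all times, and Theorem 1 applies.

The law $\dot M_j=k_j|\dot\omega_j|-b_j(M_j-\underline M)$ of [3], capped at $\bar M$, is covered for every gain $k_j$ when $b_j(\bar M-\underline M)<2\hat\rho_j$.

*Rate of change of frequency.* Apply a load step $\Delta p^L$ at $t=0$ to the linear model at rest, under the withdrawal limits $2\rho_j$. The proof of Lemma 1 gives, for $t\ge0$,

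$$\sum_jM_j(t)\dot\omega_j(t)^2\le\sum_j(\Delta p_j^L)^2/M_j(0).$$

## V. Inertia induced instability

### A. Instability theorem

**Theorem 2.** *Let $G_a,G_b$ be linear supplies and $M_a,M_b$ manoeuvres, where the two pairs may coincide. Suppose that either*

*(i) $M_a$ has a downward jump and $M_b$ violates the insertion limit $2\lambda_b$, or*

*(ii) $M_a$ has an upward jump and $M_b$ violates the withdrawal limit $2\lambda_b$.*

*Then there exist $\tau,\alpha>0$, an integer $n_0$ and a finite cell of buses of types $a$ and $b$ with the following property. For every $n\ge n_0$, there is a network of $2n$ copies of the cell such that:*

- *each bus follows a time shift of the $n\tau$-repetition of its manoeuvre;*
- *the linear model has a Floquet exponent with real part at least $\alpha$;*
- *the origin of the nonlinear system (1)–(2) with $p^L=0$ is unstable.*

*The network has maximum degree at most four, and its susceptance values do not depend on $n$.*

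The construction has two parts. Tightly coupled buses with staggered schedules behave briefly like one bus whose inertia oscillates rapidly, and this amplifies a swing oscillation. The cell then passes the oscillation to the next cell on a ring, whose own manoeuvre is just reaching the same stage. Each bus acts only once per revolution.

**Remark 2.** Take $M_a=M_b$ to be a step up followed by a step down. For every step size and every dwell time, Theorem 2 gives an unstable network of identical buses. Moreover, the waiting time between manoeuvres can be made arbitrarily long without changing the neighbourhood of any bus. A waiting time chosen from local data cannot help, even if those data include the line susceptances.

### B. Classification theorem

**Theorem 3.** *Let $\mathcal R$ be a rule.*

*(a) If $\mathcal R$ is safe and some member has a downward jump, then every member $(G,M)$ obeys the insertion limit $2\lambda$, where $\lambda=G(\infty)$.*

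*(b) If $\mathcal R$ is safe and some member has an upward jump, then every member obeys the withdrawal limit $2\lambda$.*

*(c) No safe rule admits jumps in both directions.*

*(d) Suppose that $\rho=\lambda$ for all members and that some member has a jump. Then $\mathcal R$ is safe if and only if all members obey the insertion limit $2\rho$ or all members obey the withdrawal limit $2\rho$.*

The equality $\rho=\lambda$ holds exactly when $G-\lambda$ is positive real. Examples are pure damping and the governors $\lambda+K/(1+\tau z)$ with $K,\tau>0$.

For other supplies, a gap remains between the sufficient limit $2\rho$ and the necessary limit $2\lambda$. For the NPCC turbine model in [1, Section V], these limits are approximately $56.0$ and $60.6$.

### C. Rules that consist of rate limits

The gap disappears for rules that impose only a one-sided rate limit. This follows from classical parametric resonance.

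**Proposition 1.** *Let $G$ be a linear supply and let $r_+,r_->0$ satisfy*

$$\hat r:=\frac{r_++r_-}{\pi}\,\sin\frac{\pi r_-}{r_++r_-}>2\rho .$$

*Then the linear model is unstable for two identical buses with supply $G$, a suitable line, and a periodic Lipschitz inertia with $-r_-\le\dot M\le r_+$.*

We have $\hat r\to r_+$ as $r_-\to\infty$, and $\hat r\to r_-$ as $r_+\to\infty$. Hence neither limit in Lemma 1 can be increased, for any linear supply. Taking $r_+=r_-$ shows that a safe rule consisting of two rate limits must have $\min(r_+,r_-)\le\pi\rho$, while $\min(r_+,r_-)\le2\rho$ is sufficient.

## VI. Conclusion

A power network can accept inertia instantly if all buses release it slowly. It can shed inertia instantly if all buses add it slowly. Any safe rule that admits jumps must make one of these two choices for the whole network. Since inertia is needed at the onset of a disturbance, the withdrawal limit is the natural choice.

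The results concern the lossless swing model, and Theorem 1 is local for sinusoidal flows. The destabilizing networks are large and have stiff lines, so we do not exclude small two-sided jumps on networks with a prescribed bound on susceptances. Rules without jumps are not classified here.

## Appendix

Inequalities involving $\dot M$ are derived for smooth $M$. For general $M$, convolve with a smooth probability density supported in $[-\delta,0]$. This preserves range bounds and the limits of Definition 2, and does not increase total variation. The convolutions converge pointwise and boundedly to $M$ as $\delta\to0$. By Gronwall's inequality the solutions converge on bounded intervals, so the integrated estimates pass to the limit.

### Proof of Theorem 1

Put $F=-p^L+s-Hp=M\dot\omega$ and $P=\operatorname{diag}(P_j)$. The quantities $F,\dot\eta,\dot x$ are Lipschitz functions of the state that do not depend on $M$ and vanish at $\beta^*$. Let

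$$q^2=\|F\|^2+\|\dot\eta\|^2+\|\dot x\|^2 .$$

We work in a ball around $\beta^*$ in which Assumption 2 holds and $\cos\eta_{kl}\ge c$.

*Step 1: $q$ is comparable to $\|\tilde\beta\|$.* Clearly $q\le C\|\tilde\beta\|$. For the converse, apply Assumption 2 with the equilibrium as second point. Since $\tilde s=F+H\tilde p$ and $H^\top\tilde\omega=\dot\eta$,

$$c(\|\tilde\omega\|^2+\|\tilde x\|^2)\le-\tilde x^\top P\dot x-\tilde\omega^\top F-\dot\eta^\top\tilde p\le Cq\|\tilde\beta\| .$$

Write $\tilde\eta=H^\top\theta$ with $\|\theta\|\le C\|\tilde\eta\|$. Then

$$c\|\tilde\eta\|^2\le\tilde\eta^\top\tilde p=\theta^\top(\tilde s-F),$$

so $\|\tilde\eta\|\le C(\|\tilde\omega\|+\|\tilde x\|+q)$. Together these give $\|\tilde\beta\|^2\le Cq\|\tilde\beta\|+Cq^2$. Hence $\|\tilde\beta\|\le Cq$.

*Step 2: dissipation.* Along a solution, $\dot x_j$ and $s_j$ are locally Lipschitz in time. Apply Assumption 2 at times $t$ and $t+\delta$, divide by $\delta^2$ and let $\delta\to0$. Almost everywhere,

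$$\dot x_j^\top P_j\ddot x_j\le-\dot\omega_j\dot s_j-\hat\rho_j\dot\omega_j^2-\mu_j\|\dot x_j\|^2 .$$

Define

$$V=\tfrac12F^\top M^{-1}F+\tfrac12\sum_{(k,l)}B_{kl}\cos(\eta_{kl})\,\dot\eta_{kl}^2+\tfrac12\dot x^\top P\dot x . \tag{3}$$

The derivative of the first term is $\dot\omega^\top\dot F-\frac12\dot\omega^\top\dot M\dot\omega$. Moreover,

$$\dot\omega^\top\dot F=\dot\omega^\top\dot s-\sum_{(k,l)}B_{kl}\cos(\eta_{kl})\dot\eta_{kl}\ddot\eta_{kl}.$$

The terms in $\dot s$ and $\ddot\eta$ therefore cancel, leaving

$$\dot V\le-\sum_j\Big[\big(\hat\rho_j+\tfrac12\dot M_j\big)\dot\omega_j^2+\mu_j\|\dot x_j\|^2\Big]-\tfrac12\sum_{(k,l)}B_{kl}\sin(\eta_{kl})\,\dot\eta_{kl}^3 . \tag{4}$$

The withdrawal limit gives $\hat\rho_j+\frac12\dot M_j\ge\epsilon/2$.

*Step 3: a strict Lyapunov function.* Let $U=\tilde\omega^\top F$. Then

$$\dot U=\dot\omega^\top M\dot\omega+\tilde\omega^\top\dot s-\sum_{(k,l)}B_{kl}\cos(\eta_{kl})\dot\eta_{kl}^2 .$$

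We have $\|\dot s\|\le C(\|\dot\omega\|+\|\dot x\|)$. By Step 1, $\|\tilde\omega\|\le C(\|\dot\omega\|+\|\dot x\|+\|\dot\eta\|)$. Young's inequality gives

$$\dot U\le C(\|\dot\omega\|^2+\|\dot x\|^2)-c\|\dot\eta\|^2 .$$

For small $\gamma>0$, the function $W=V+\gamma U$ thus satisfies

$$cq^2\le W\le Cq^2,\qquad\dot W\le-cq^2+C\|\dot\eta\|^3 .$$

On a smaller ball, $\dot W\le-2\alpha W$. All constants depend on the inertia only through $\epsilon,\underline M,\bar M$, and the local claim follows.

With linear flows, the cosines are replaced by $1$ and the cubic term is absent. Under the stated hypotheses, every estimate is then global. ∎

### Proof of Lemma 1

The function $G_j-\rho_j$ is positive real and its realization is minimal. The positive real lemma [16, Ch. 6] gives $P_j\succ0$ with

$$\tfrac{d}{dt}\tfrac12x_j^\top P_jx_j\le-\omega_js_j-\rho_j\omega_j^2 .$$

Under the insertion limits, the function $\frac12(\omega^\top M\omega+\eta^\top B\eta+x^\top Px)$ has derivative at most $\sum_j(\frac12\dot M_j-\rho_j)\omega_j^2\le0$.

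Under the withdrawal limits, use (3) with the cosines replaced by $1$. The differentiated signals obey the same linear supply equations. Hence (4) holds with $\hat\rho_j=\rho_j$, $\mu_j=0$ and no cubic term, so $V$ is nonincreasing.

It remains to check that the linear map $\beta\mapsto(F,\dot\eta,\dot x)$ is injective. If it vanishes at $\beta$, all frequencies equal some $\bar\omega$, and

$$0=\mathbf 1^\top F=-\bar\omega\sum_jG_j(0).$$

Thus $\omega=0$ and $x=0$. Finally, $HB\eta=0$ with $\eta\in\operatorname{Im}H^\top$ gives $\eta=0$. ∎

### Auxiliary results for Theorem 2

Let $\varsigma=1$ in case (i) and $\varsigma=-1$ in case (ii). The first lemma shows that staggered manoeuvres can produce a prescribed aggregate inertia on a short window.

**Lemma 2.** *There is $r_1>2\lambda_b$ such that, for each $\bar r>0$, there is $C$ for which the following holds for all small $\tau>0$. Let $\psi$ be a Lipschitz function on $\mathcal I=[-2\tau,2\tau]$ with $\psi(0)=0$, $\varsigma\dot\psi\le r_1$ and $|\dot\psi|\le\bar r$, and let $\delta>0$. Then there are $N$ time shifts of $M_b$ and $N_a$ time shifts of $M_a$, with $1\le N_a\le C\tau N$, whose sum $N\hat M$ satisfies*

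$$\int_{\mathcal I}|\hat M-m-\psi|\,dt\le\delta$$

*for a constant $m\in[\inf M_b,C]$. The shifts lie in a fixed bounded interval.*

*Proof.* The strict violation of the limit survives convolution with a narrow smooth probability density $\varphi_b$ supported to the left of the origin. By the mean value theorem, and after shifting $M_b$, the smooth function $M_\circ=M_b*\varphi_b$ satisfies

$$r:=\varsigma\dot M_\circ(0)>2\lambda_b .$$

Fix $r_1\in(2\lambda_b,r)$. Shift $M_a$ so that $\varsigma M_a$ jumps by $-J<0$ at $0$.

For $\varphi\in L^\infty(\mathcal I)$, extended by zero, we have almost everywhere on $\mathcal I$

$$\varsigma\tfrac{d}{dt}(M_a*\varphi)=-J\varphi+\mathcal K\varphi .$$

Here $\mathcal K$ is convolution with the measure $\varsigma\,dM_a$ restricted to $0<|t|\le4\tau$. Its norm on $L^\infty(\mathcal I)$ tends to zero with $\tau$.

For small $\tau$, the function $y=\varsigma(\dot M_\circ-\dot\psi)$ takes values in $[(r-r_1)/2,\,2r+\bar r]$. The Neumann series solves $J\varphi-\mathcal K\varphi=y$, with

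$$\|\varphi-y/J\|_\infty\le\frac{\|\mathcal K\|\,\|y\|_\infty}{J(J-\|\mathcal K\|)} .$$

Hence $c\le\varphi\le C$ on $\mathcal I$ for small $\tau$, uniformly in $\psi$. By construction,

$$M_b*\varphi_b+M_a*\varphi=m+\psi\quad\text{on }\mathcal I ,$$

where $m$ is the value of the left side at $0$.

Finally, approximate $\varphi_b(t)\,dt$ and $\varphi(t)\,dt$ weakly by sums of point masses of weight $1/N$. Translation is continuous in $L^1(\mathcal I)$, so the corresponding convolutions converge in $L^1(\mathcal I)$ as $N\to\infty$. ∎

We next define the rings. Put $\varpi=\pi/(2\tau)$, take $\nu\ge8\varpi$ and set $\ell=2m\nu\varpi$. A *cell* has finitely many nodes. The first node is its port, with coordinate vector $\mathbf e$. The cell has:

- a diagonal matrix $\mathsf M(t)$ of manoeuvres, constant for $|t|\ge t_0$;
- a diagonal matrix $\mathsf G$ of passive supplies, with storage $\frac12x^\top Px$ and $P\succ0$;
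- a stiffness matrix $K\succ0$ with $K\succeq m\nu^2\mathbf e\mathbf e^\top$.

For $n\ge6$ with $n\tau>2t_0$, repeat $\mathsf M$ with period $n\tau$ and consider

$$\mathsf M(t-j\tau)\ddot\theta_j+\mathsf G\dot\theta_j+K\theta_j=\ell\,\mathbf e\mathbf e^\top(\theta_{j-1}+\theta_{j+1}),\qquad j\in\mathbb Z_n . \tag{5}$$

Here $\mathsf G\dot\theta_j$ is the output of the supply with input $\dot\theta_j$ and state $x_j$. We write $|j|$ for the distance from $j$ to $0$ on the ring.

With $\vartheta_j=\mathbf e^\top\theta_j$, define

$$E_j=\tfrac12\big(\dot\theta_j^\top\mathsf M(t-j\tau)\dot\theta_j+\theta_j^\top K\theta_j+x_j^\top Px_j\big),\qquad E=\sum_jE_j-\ell\sum_j\vartheta_j\vartheta_{j+1}.$$

The last sum, including its factor $\ell$, is at most $(4\varpi/\nu)\sum_jE_j$ in modulus. Hence $\frac12\sum_j E_j\le E\le\frac32\sum_j E_j$. We measure the state $\xi=(\theta,\dot\theta,x)$ at each time by $\|\xi\|^2=2E$.

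Let $S$ propagate (5) from time $0$ to time $\tau$ and then relabel cell $j+1$ as cell $j$. The relabelling carries the norm at time $\tau$ to the norm at time $0$. It also carries solutions to solutions, so $S^n$ is the monodromy matrix of (5).

**Lemma 3.** *The transition matrices of (5) on $[0,\tau]$ have norm at most some $\Gamma$. For each $\gamma>1$ there is $j_1$ such that $\|S\xi\|\le\gamma\|\xi\|$ whenever $\xi$ vanishes on the cells $|j|\le j_1$. The constants depend only on $\gamma,\tau,t_0$ and on upper bounds for $m$, $\|\mathsf M^{-1}\|$ and $\operatorname{Var}\mathsf M$. In particular, they do not depend on $n$, $\nu$ or $K$.*

*Proof.* Write $\mathsf M_j=\mathsf M(t-j\tau)$. Passivity gives

$$\dot E_j\le\tfrac12\dot\theta_j^\top\dot{\mathsf M}_j\dot\theta_j+\ell\dot\vartheta_j(\vartheta_{j-1}+\vartheta_{j+1}) .$$

We have $|\dot\vartheta_j|\le C\sqrt{E_j}$ and $\ell|\vartheta_j|\le2\varpi\sqrt{2mE_j}$. Also $\sum_j\int_0^\tau\|\dot{\mathsf M}_j\|\,dt=\operatorname{Var}\mathsf M$. By Gronwall's inequality, both $\sum_jE_j$ and $\sum_j2^{-|j|}E_j$ grow by at most a constant factor on $[0,\tau]$. The first bound gives $\Gamma$.

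Only the cells with $|j|\le t_0/\tau+1$ change their inertia during $[0,\tau]$. If $\xi$ vanishes on $|j|\le j_1$, the weighted bound gives $E_j(t)\le C2^{-j_1}E(0)$ for those cells. Since $\dot E\le\frac12\sum_j\dot\theta_j^\top\dot{\mathsf M}_j\dot\theta_j$, we obtain

$$E(\tau)\le(1+C2^{-j_1})E(0). \qquad ∎$$

The last lemma turns an approximate eigenvector into an eigenvalue, uniformly in the dimension.

**Lemma 4.** *Given $\Gamma$, $d$ and $0<\gamma<\gamma'<\gamma''$, there is $\delta>0$ with the following property. Let $S$ act on a finite-dimensional complex Hilbert space, with $\|S\|\le\Gamma$ and with $\|S\xi\|\le\gamma\|\xi\|$ on a subspace of codimension at most $d$. If $\|S\xi-\mu\xi\|\le\delta\|\xi\|$ for some $\xi\ne0$ and $|\mu|\ge\gamma''$, then $S$ has an eigenvalue of modulus greater than $\gamma'$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto the subspace and put $S_0=S\Pi$. For $|z|\ge\gamma'$, set

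$$Q(z)=(z-S_0)^{-1}(z-S)=I-(z-S_0)^{-1}(S-S_0).$$

Since $S-S_0$ has rank at most $d$, at most $d$ singular values of $Q(z)$ exceed $1$. Therefore

$$|\det Q(z)|\le C_0:=\Big(1+\frac{\Gamma}{\gamma'-\gamma}\Big)^d .$$

The least singular value of $Q(\mu)$ is at most $\delta/(\gamma'-\gamma)$. Thus $|\det Q(\mu)|\le C_0\delta/(\gamma'-\gamma)$.

Suppose that $S$ has no eigenvalue in $|z|>\gamma'$. Then $\log(C_0/|\det Q|)$ is nonnegative and harmonic there, including at infinity, where it equals $\log C_0$. Harnack's inequality yields

$$\log\frac{\gamma'-\gamma}{\delta}\le\frac{\gamma''+\gamma'}{\gamma''-\gamma'}\log C_0 ,$$

which fails for small $\delta$. ∎

### Proof of Theorem 2

*Step 1: the aggregate inertia.* Take $r_1$ from Lemma 2. Choose $r_0\in(2\lambda_b,r_1)$ and an integer $k$ with $\hat r:=r_0(1-1/k)>2\lambda_b$. The Fejér kernel

$$\mathcal F(\phi)=1+2\sum_{i=1}^{k-1}(1-i/k)\cos i\phi$$

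takes values in $[0,k]$. Let $h$ be the odd trigonometric polynomial with

$$h'(\phi)=\begin{cases}r_0\big(1-\mathcal F(2\phi+\pi)\big),&\varsigma=1,\\ r_0\big(\mathcal F(2\phi)-1\big),&\varsigma=-1.\end{cases}$$

In both cases $\varsigma h'\le r_0$, and $h(\phi)$ equals $\hat r\sin2\phi$ plus harmonics of even order at least four.

Put $\varrho=r_1-r_0$. Apply Lemma 2 with $\bar r=kr_1$, $\delta=\nu^{-2}$ and

$$\psi(t)=\nu^{-1}h(\nu t)+\varrho\max(|t|-\tau,0).$$

Fix $\tau$ so small that also $\lambda_b+C\tau\lambda_a<\hat r/2$, with $C$ from Lemma 2. We take $\nu$ large, subject to $\nu\tau\equiv\pi/2\pmod{2\pi}$.

Define the *rigid ring* as (5) with one node per cell and

$$\mathsf M=\hat M,\qquad\mathsf G=G_b+(N_a/N)G_a,\qquad K=m\nu^2 .$$

Its supply state consists of one copy of each of the two supply states, with storages weighted by $1$ and $N_a/N$. The dimension of a cell is thus independent of $\nu$, and Lemma 3 applies uniformly in $\nu$. With $\hat\lambda=\lambda_b+(N_a/N)\lambda_a$, the number

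$$\sigma=\frac{\hat r-2\hat\lambda}{4m}$$

is bounded above, and is bounded below by some $\sigma_0>0$, uniformly in $\nu$.

*Step 2: amplification and handover.* We construct an approximate solution of the rigid ring on $[0,\tau]$. Let $\phi_j=\nu(t-j\tau)$, so that $\sin\phi_1=-\cos\phi_0$ and $\cos\phi_1=\sin\phi_0$.

The polynomial $h(\phi)\sin\phi-\frac{\hat r}{2}\cos\phi$ has no first harmonic. Hence some trigonometric polynomial $\chi$ solves

$$m(\chi''+\chi)=h\sin\phi-\tfrac{\hat r}{2}\cos\phi .$$

Set $y_0=e^{\sigma t}\cos\varpi t$ and $y_1=e^{\sigma t}\sin\varpi t$. Given $\epsilon>0$, take a smooth function $0\le\zeta\le1$ with compact support in $(0,\tau)$ and $\int_0^\tau(1-\zeta)\,dt\le\epsilon$. Define

$$\theta_j=y_j\big(\nu^{-1}\sin\phi_j+\nu^{-2}\chi(\phi_j)\big),\qquad j=0,1,$$

$$\theta_{-1}=-\frac{2m\varpi\,\zeta y_0}{\nu^2\varrho\,t}\sin\phi_0,\qquad\theta_2=-\frac{2m\varpi\,\zeta y_1}{\nu^2\varrho\,(\tau-t)}\sin\phi_1,$$

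and let all other $\theta_j$ vanish. Let the supply states be the exact responses from zero initial data. Integration by parts shows that they are $O(1/\nu)$. Here and below, the $O$-terms may depend on $\epsilon$ but not on $n$.

Since $\ddot\theta_j=O(\nu)$, replacing $\hat M$ by $m+\psi$ in cells $-1,0,1,2$ changes the residual of (5) by $O(1/\nu)$ in $L^1(0,\tau)$. We make this replacement and check each cell.

- *Cells $0$ and $1$.* The inertia is $m+\nu^{-1}h(\phi_j)$. By the choice of $\chi$ and $\sigma$, the left side of (5) is $2m(\dot y_j-\sigma y_j)\cos\phi_j+O(1/\nu)$. Up to $O(1/\nu)$, the right sides are $-2m\varpi y_1\cos\phi_0$ and $2m\varpi y_0\cos\phi_1$, respectively. The two sides agree, because $\dot y_0-\sigma y_0=-\varpi y_1$ and $\dot y_1-\sigma y_1=\varpi y_0$.
- *Cell $-1$.* The inertia is $m+\varrho t+O(1/\nu)$. Up to $O(1/\nu)$, the left side is $2m\varpi\zeta y_0\sin\phi_0$ and the right side is $2m\varpi y_0\sin\phi_0$.
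- *Cell $2$.* The inertia is $m+\varrho(\tau-t)+O(1/\nu)$. The same computation applies with $y_1$ and $\phi_1$.
- *Other cells.* The residual is $O(1/\nu)$ in cells $-2$ and $3$, and zero elsewhere.

The total residual is therefore at most $C\epsilon+O(1/\nu)$ in $L^1(0,\tau)$.

Let $\xi_\star$ be the state with $\dot\theta_0=1$ and all other entries zero. Up to $O(1/\nu)$ in norm, the approximate solution starts at $\xi_\star$. To the same accuracy, it ends with $\dot\theta_1=e^{\sigma\tau}$ and all other entries zero. Variation of constants and Lemma 3 give

$$\|S\xi_\star-e^{\sigma\tau}\xi_\star\|\le C\epsilon+O(1/\nu),\qquad\|\xi_\star\|^2\ge\inf M_b .$$

Fix $1<\gamma<\gamma_1<\gamma_2<e^{\sigma_0\tau}$. Choose $\epsilon$ small and then $\nu$ large. By Lemmas 3 and 4, $S$ has an eigenvalue of modulus greater than $\gamma_2$ for every $n\ge n_0$. From now on $\nu$, $m$, $N$, $N_a$ and the shifts are fixed.

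*Step 3: finite susceptances.* Join the $N+N_a$ buses in a path, with Laplacian $L$ and with the port at one end. Define the *full ring* as (5) with

$$\mathsf M=N^{-1}\operatorname{diag}(M_i),\qquad\mathsf G=N^{-1}\operatorname{diag}(G_i),\qquad K=m\nu^2\mathbf e\mathbf e^\top+\Lambda L ,$$

where $i$ ranges over those buses and each storage has weight $1/N$. Denote its step operator by $S_\Lambda$, and its transition matrix by $\Phi$. Lemma 3 applies uniformly in $n$ and $\Lambda>0$.

Let $\iota$ copy the state of each rigid cell to its buses. This map is an isometry. If $\xi(t)$ solves the rigid ring, then $\iota\xi$ satisfies the full ring up to residual forces $R_j(t)$ with $\mathbf 1^\top R_j=0$.

Use the rigid equation to eliminate $\ddot\theta_j$. The residual $R=(R_j)$ then becomes a matrix function of $t$ applied to $\xi(t)$. This matrix has bounded norm and bounded variation, uniformly in $n$ and $\Lambda$. Also, $\xi$ is Lipschitz on $[0,\tau]$ with constant at most $C\|\xi(0)\|$. Thus, in the Euclidean norm,

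$$\sup\|R\|+\operatorname{Var}R\le C\|\xi(0)\| .$$

Let $u_j$ solve $\Lambda Lu_j=R_j$ with $\mathbf e^\top u_j=0$, and put $U=(u,0,0)$. In the energy norm,

$$\sup\|U\|+\operatorname{Var}U\le C\Lambda^{-1/2}\|\xi(0)\| .$$

Let $\mathcal A(t)$ be the state matrix of the full ring. Then $\mathcal AU$ has velocity components $-\mathsf M_j^{-1}R_j$ and no others, so

$$\tfrac{d}{dt}\iota\xi=\mathcal A\,\iota\xi-\mathcal AU .$$

Since $\partial_t\Phi(\tau,t)=-\Phi(\tau,t)\mathcal A(t)$,

$$\iota\xi(\tau)-\Phi(\tau,0)\iota\xi(0)=\int_0^\tau\partial_t\Phi(\tau,t)\,U(t)\,dt .$$

Integrating by parts and using Lemma 3 gives $\|S_\Lambda\iota-\iota S\|\le C\Lambda^{-1/2}$, with $C$ independent of $n$.

The lift of the eigenvector from Step 2 is therefore an approximate eigenvector of $S_\Lambda$. By Lemmas 3 and 4, there is a single $\Lambda$ for which $S_\Lambda$ has an eigenvalue of modulus greater than $\gamma_1$ for all $n\ge n_0$.

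*Step 4: the power network.* Take two identical rings of $n$ cells, with the schedules of cell $j$ delayed by $j\tau$. Assign susceptance

- $N\Lambda$ to each line within a cell;
- $N\ell$ to each line between consecutive ports;
- $N(m\nu^2-2\ell)/2>0$ to each line joining corresponding ports of the two rings.

For solutions with opposite signs on the two rings, the linear model is exactly $N$ times (5). The map from angles to $\eta$ is injective on such solutions. Hence the network has a Floquet multiplier of modulus greater than $\gamma_1^n$, and we may take $\alpha=\tau^{-1}\log\gamma_1$.

The period map of the nonlinear system is smooth, and its derivative at the origin is the monodromy matrix of the linear model. A fixed point of a smooth map is unstable when the derivative has spectral radius greater than one [17, Theorem 5.1.5]. ∎

### Proof of Theorem 3

Suppose that one member has a downward jump and that a member, possibly the same one, violates its insertion limit $2\lambda$. Both features occur on bounded intervals. By Definition 1, they occur in manoeuvres whose shifted $T$-repetitions belong to $\mathcal R$ for all large $T$. Theorem 2 with large $n$ gives a network of members of $\mathcal R$ with an unbounded solution. This proves (a), and (b) follows in the same way.

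An upward jump violates every insertion limit, so (a) implies (c). Part (d) follows from (a), (b) and Lemma 1. ∎

### Proof of Proposition 1

Choose $\Omega>0$ with $2\operatorname{Re}G(\mathrm i\Omega)<\hat r$, and put $\kappa=r_-/(r_++r_-)$. Let $\psi$ be odd and $\pi/\Omega$-periodic, with slope $r_+$ when $|2\Omega t|<\pi\kappa$ modulo $2\pi$, and slope $-r_-$ otherwise. Its first harmonic is $(\hat r/\Omega)\sin2\Omega t$.

Give both buses the inertia $m+\psi$, with $m$ large. Give the line the susceptance $\frac12\big(m\Omega^2+\Omega\operatorname{Im}G(\mathrm i\Omega)\big)$. Solutions with opposite signs at the two buses satisfy

$$\ddot\theta+\Omega^2\theta=\frac{\psi\Omega^2\theta-G\dot\theta-\Omega\operatorname{Im}G(\mathrm i\Omega)\,\theta}{m+\psi}.$$

At $1/m=0$, the monodromy matrix over $2\pi/\Omega$ has a semisimple double eigenvalue $1$, and its other eigenvalues lie inside the unit circle. The eigenspace consists of the oscillations $\theta=\Omega^{-1}\operatorname{Im}(ze^{\mathrm i\Omega t})$ with the supply in steady state.

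In general, $z=(\dot\theta+\mathrm i\Omega\theta)e^{-\mathrm i\Omega t}$ satisfies $\dot z=(\ddot\theta+\Omega^2\theta)e^{-\mathrm i\Omega t}$. Averaging along the oscillations above gives, to first order in $1/m$,

$$\dot z=\frac1m\Big(\frac{\hat r}{4}\,\bar z-\frac12\operatorname{Re}G(\mathrm i\Omega)\,z\Big).$$

First order perturbation of a semisimple eigenvalue [18, Ch. II] yields the multiplier

$$1+\frac{\pi}{2\Omega m}\big(\hat r-2\operatorname{Re}G(\mathrm i\Omega)\big)+o(1/m),$$

which has modulus greater than one for large $m$. ∎
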